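\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cK}{\mathcal K}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\title{Cubic Dirac Equations as Mean-Field Limits of a Lorentz-Covariant Many-Body System\\ in One Space Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The massive Thirring equation is derived from a Lorentz-covariant quantum mechanics of $N$ Dirac particles in one space dimension, without any cutoff. The derivation covers every cubic Dirac equation whose interaction energy is a quartic polynomial invariant under boosts and under the phase rotations of both chiralities. The particles interact through a boundary condition at coincident events. The initial state may be any condensate of bosons or any Slater determinant of fermions, with orbitals that are merely square integrable. For couplings of any size, the reduced density matrices are proved to converge in trace norm on Cauchy surfaces, at the optimal rate $1/N$ and with constants independent of the orbitals. For massless particles the convergence is uniform in time, and wave maps are among the limiting equations.
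\end{abstract}

\section{Introduction and summary of main results}

\begin{quote}\small\it
``The general theory of quantum mechanics is now almost complete, the imperfections that still remain being in connection with the exact fitting in of the theory with relativity ideas.''

\hfill ---{\bf P. A. M. Dirac,} ``Quantum Mechanics of Many-Electron Systems'' (1929)
\end{quote}

In the paper that begins with these words, Dirac also calls for practical approximations to the many-body equation. The most widely used one replaces the pair interaction by a self-consistent field, so that a linear equation for $N$ particles becomes a nonlinear equation for one. In non-relativistic quantum mechanics this replacement has been justified in many settings. See \cite{Hep,Spo,RS,KP} for bosons, \cite{ES,CLS} for the optimal rate $1/N$, and \cite{BGGM,FK,HMP} for fermions.

The relativistic counterparts of the nonlinear Schr\"odinger equation are the nonlinear Dirac equations. The best-known example in one space dimension is the massive Thirring equation \cite{Thi},
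\begin{equation}\label{thirring}
i(\p_t\pm\p_x)\phi_\pm=m\phi_\mp+G|\phi_\mp|^2\phi_\pm .
\end{equation}
Its Cauchy problem is understood down to the scaling-critical space $L^2$ \cite{Del,Can,Sel}. To our knowledge, however, neither (\ref{thirring}) nor any other Dirac equation with a local cubic nonlinearity has been rigorously derived from a many-body dynamics. The mean-field theorems of \cite{ElS,BPS} have a relativistic kinetic energy, but their potentials act instantaneously at a distance. The derivation in \cite{AS} starts from a nonlinear Schr\"odinger equation, which is already a mean-field model.

The purpose of this paper is to give such a derivation in $1+1$ dimensions, with Lorentz covariance on both sides of the limit.

There is a natural candidate for the microscopic model. A Lorentz-covariant wave function depends on one event for each particle, and interaction potentials are largely incompatible with the resulting multi-time equations \cite{PT}. Boundary conditions at coincident events are compatible with them. This was shown for massless particles by Lienert \cite{Lie} and by Lienert and Nickel \cite{LN}, and for a massive particle and a photon by Kiessling, Lienert and Tahvildar-Zadeh \cite{KLT}. From these works we take the principle that conservation of the probability current determines the admissible conditions. At equal times the model has the $\delta$-interaction known from the Bethe ansatz literature \cite{BS,BT,AL}. We shall not assume integrability.

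The difficulty lies in the limit $N\to\infty$. Contact interactions of non-relativistic bosons have been treated by Ammari and Breteaux \cite{AB} and by Rosenzweig \cite{Ros}. There the $\delta$-potential is controlled by a positive kinetic energy. The Dirac energy has no sign and gives no such control. Moreover, the $\delta$-potential scales exactly like the Dirac operator, and the wave function jumps across its support.

Our main result, Theorem \ref{main}, is the following. Let $N$ bosons start in a product state, or $N$ fermions in a Slater determinant, and let the coupling be of order $1/N$. Then the one-particle density matrix on any Cauchy surface $\Sigma$ contained in $0\le t\le T$ satisfies
\[
\big\|\Gamma^{(1)}_{\Sigma}-\gamma_\Sigma\big\|_1\le \frac{C_*\,e^{C_*mT}}{N},
\]
where $\gamma$ solves the cubic Dirac equation and $m$ is the largest mass. The constant $C_*$ depends only on the size of the coupling and the number of spinor components. No regularity or semiclassical structure of the orbitals is needed. The same holds for $k$-particle density matrices, and the rate cannot be improved.

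The proof removes one particle from the system and lets it move in the mean field instead. This is in the spirit of Sznitman's coupling for classical diffusions \cite{Szn}, and of the decoupling used in \cite{ES} for bounded potentials. A Dirac particle moves along null lines, so the error of this replacement is determined by the state of the other particles on a null line. That state is in turn controlled by the same error on earlier Cauchy surfaces. The estimate therefore closes when it is made on all Cauchy surfaces at once, which the multi-time formulation allows. We advance through spacetime in slabs across which little charge flows. The number of slabs needed does not depend on the data.

The paper is organized as follows.

Section 2 introduces null lines, Cauchy surfaces and paths.

Section 3 defines the $N$-body dynamics and proves its causal factorization.

Section 4 treats the cubic Dirac equation; its well-posedness is proved in Appendix A.

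Section 5 describes the initial states and proves three preparatory propositions.

In Section 6 we state and prove the mean-field theorem.

Section 7 gives examples and shows that the rate is optimal.

Section 8 lists some questions that remain open.

\section{Preliminaries}

\subsection{Null lines and one-body wave functions}

For an event $z=(t,x)$ put $\xi=x-t$ and $\eta=x+t$. We write $z\le z'$ if $z'$ is in the causal future of $z$, that is, if $\xi'\le\xi$ and $\eta'\ge\eta$. The right-moving null lines are labelled by $\xi$ and the left-moving ones by $\eta$. They form two copies $\Lambda_+$ and $\Lambda_-$ of $\mathbb R$, and we give $\Lambda=\Lambda_+\sqcup\Lambda_-$ Lebesgue measure.

For $\la\in\Lambda$ let $\la(t)$ be the event on $\la$ at time $t$, and let $\la^t$ be the other null line through $\la(t)$. For fixed $t$, the map $\la\mapsto\la^t$ is a measure-preserving involution. For fixed $\la$ we have $|d\la^t|=2\,dt$.

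Spinors take values in a finite-dimensional Hilbert space $E=E_+\oplus E_-$, and $\sigma=\pm1$ on $E_\pm$. The mass matrix $M$ is Hermitian and maps $E_\pm$ into $E_\mp$. We put $m=\|M\|$. The one-body Hilbert space is
\[
\fh=L^2(\Lambda_+;E_+)\oplus L^2(\Lambda_-;E_-).
\]
A spinor field $\psi=(\psi_+,\psi_-)$ is regarded as a curve in $\fh$ by setting $\psi_t(\la)=\psi_\pm(\la(t))$ for $\la\in\Lambda_\pm$. The Dirac equation $i(\p_t+\sigma\p_x)\psi=M\psi$ then reads
\[
i\p_t\psi_t(\la)=M\psi_t(\la^t).
\]

\subsection{Regions and Cauchy surfaces}

A \emph{region} is a Borel subset $R$ of spacetime on which $t$ is bounded. We write $R_t$ for the part of $R$ at times less than $t$. We say that $R_1$ \emph{precedes} $R_2$ if there are no $z_1\in R_1$ and $z_2\in R_2$ with $z_2\le z_1$.

A \emph{past set} is a region $P\subset\{t\ge0\}$ which contains, along with any $z$, every $z'\le z$ with $t'\ge0$. Finite unions and intersections of past sets are past sets. If $P\subset P'$ are past sets, then $P$ precedes $P'\setminus P$. The \emph{exit time} $t_P(\la)$ is the supremum of $t$ on $\la\cap P$, or $0$ if this set is empty.

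By a \emph{Cauchy surface} we mean a graph $\Sigma=\{t=\tau(x)\}$, where $\tau\ge0$ is bounded and $1$-Lipschitz. It determines the past set $P_\Sigma=\{0\le t<\tau(x)\}$. The flux of the Dirac current through $\Sigma$ is
\[
\int\big[(1-\tau')|\psi_+|^2+(1+\tau')|\psi_-|^2\big]dx=\int_\Lambda|\psi_{t_{P_\Sigma}(\la)}(\la)|^2\,d\la .
\]
Thus $\fh$ serves as the one-body Hilbert space of every Cauchy surface.

\subsection{Paths}

A \emph{path} $\omega$ is a world line, defined for all times, which follows null lines $\la_0,\dots,\la_k$ of alternating type and turns at times $t_1<\dots<t_k$. Here $k\ge0$. It is a \emph{path in $R$} if all its turning points lie in $R$. We write $\omega^-=\la_0$.

A path is determined by its final line and its turning times. On the paths with a given final line we use the measure which, for each $k$, is
\begin{equation}\label{measure}
d\omega=dt_1\cdots dt_k=2^{-k}\,d\la_0\cdots d\la_{k-1}.
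\end{equation}
Turning will be described by the self-adjoint operators
\[
(M_R(t)\psi)(\la)=1_R(\la(t))\,M\psi(\la^t),\qquad \|M_R(t)\|\le m .
\]

\section{The $N$-body multi-time wave function and equation}

\subsection{Defining equations and the boundary condition}

Fix a Hermitian matrix $G$ on $E_+\otimes E_-$, and put
\[
g=\|G\|,\qquad S=\exp\Big(-\frac{iG}{2N}\Big).
\]
The wave function $\Psi(z_1,\dots,z_N)\in E^{\otimes N}$ is defined on spacelike configurations by:
\begin{enumerate}
\item[(a)] the free equations $i(\p_{t_j}+\sigma_j\p_{x_j})\Psi=M_j\Psi$, for $j=1,\dots,N$;
\item[(b)] initial data $\Psi_0\in\fh^{\otimes N}$ at $t_1=\dots=t_N=0$;
\item[(c)] the boundary condition
\begin{equation}\label{bc}
\Psi\big|_{x_i=x_j+0}=S_{ij}\,\Psi\big|_{x_i=x_j-0}\qquad(t_i=t_j),
\end{equation}
imposed on the components with $\sigma_i=1$ and $\sigma_j=-1$.
\end{enumerate}
The probability flux through the set $\{z_i=z_j\}$ is $\langle\Psi,(\sigma_i-\sigma_j)\Psi\rangle$. Components with $\sigma_i=\sigma_j$ carry none of it, and (\ref{bc}) conserves it because $S$ is unitary. The condition is boost invariant, since the weights of $E_+$ and $E_-$ cancel. It corresponds to the formal pair potential $N^{-1}G\,\delta(x_i-x_j)$.

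\subsection{The sum over histories}

We solve (a)--(c) by a many-body form of Feynman's checkerboard \cite{FH,IT}. The matrix $S$ stays fixed, but we allow any subset $B$ of $[N]=\{1,\dots,N\}$ to be the set of particles present.

A \emph{history} in $R$ is a family $(\omega_j)_{j\in B}$ of paths in $R$. Its \emph{vertices} are the turning points, and the points of $R$ where two paths cross. For almost every history all the null lines involved are distinct, and then so are the vertices. To a turning point of $\omega_j$ attach the matrix $-iM_j$. To a crossing of a right-moving $\omega_i$ and a left-moving $\omega_j$ attach $S_{ij}$.

The \emph{amplitude} $\mathcal A$ of the history is the product of these matrices in any order compatible with $\le$, with later vertices to the left. Vertices that share a particle are comparable. Hence the matrices of incomparable vertices commute, and the choice of order is irrelevant. Define
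\begin{equation}\label{sum}
\big(U_B(R)\Psi\big)\big((\la_j)_{j\in B}\big)=\int \mathcal A\;\Psi\big((\omega_j^-)_{j\in B}\big)\prod_{j\in B}d\omega_j ,
\end{equation}
where $\omega_j$ runs over the paths in $R$ with final line $\la_j$.

Suppose that a particle $i\in B$ has been singled out. We write $U_B^\circ(R)$ for the part of (\ref{sum}) in which $\omega_i$ has no turning point. This operator does not change the line $\ell$ of particle $i$, so it decomposes into fibers over $\ell$. Each fiber acts on $E_\ell\otimes\fh^{\otimes(B\setminus i)}$, where $E_\ell=E_\pm$ for $\ell\in\Lambda_\pm$.

Let $R^-$ and $R^+$ be the parts of $R$ strictly on the past side and on the future side of $\ell$. Let $I$ be the set of lines of the opposite type that meet $\ell$ in $R$. Define $W_\ell$ to be multiplication by the product of the crossing matrices of particle $i$ with all $j\in B\setminus i$ such that $\la_j\in I$, ordered along $\ell$.

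\begin{prop}\label{dyn}
The sum {\rm(\ref{sum})} converges and has the following properties.
\begin{enumerate}
\item[\rm(i)] $U_B(R)$ and $U_B^\circ(R)$ are unitary. $U_B(R)$ commutes with permutations of the particles.
\item[\rm(ii)] If $R_1$ precedes $R_2$, then $U_B(R_1\cup R_2)=U_B(R_2)U_B(R_1)$, and likewise for $U^\circ_B$.
\item[\rm(iii)] $Y(t)=U_B^\circ(R_t)^*U_B(R_t)$ solves $i\dot Y=U_B^\circ(R_t)^*M_R(t)_i\,U_B^\circ(R_t)\,Y$.
\item[\rm(iv)] The fiber of $U_B^\circ(R)$ over $\ell$ is $U_{B\setminus i}(R^+)\,W_\ell\,U_{B\setminus i}(R^-)$. Also, $U_{B\setminus i}(R)=U_{B\setminus i}(R^+)U_{B\setminus i}(R^-)$.
\item[\rm(v)] On bounded regions, $R\mapsto U_B(R)$ is covariant under translations and boosts.
\end{enumerate}
\end{prop}

Here and below, differential equations for operators are meant in their strong integral form, with the identity as initial value.

\begin{proof}
(i) Prescribe the turning times of all paths, $k$ in total. The integrand of (\ref{sum}) is then a measure-preserving change of variables, followed by multiplication with a matrix of norm at most $m^k$. So the sum converges absolutely. The term without turning points is multiplication by a unitary matrix. If we list all vertices by time, (\ref{sum}) becomes the Dyson series for the perturbation of this term by the bounded self-adjoint operator $\sum_jM_R(t)_j$. It is therefore unitary. For $U^\circ_B$, omit $j=i$. The permutation symmetry is evident.

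(ii) Along any path, the points in $R_1$ come before those in $R_2$. A path $\omega$ in $R_1\cup R_2$ is therefore the same thing as a path $\omega'$ in $R_1$ together with a path $\omega''$ in $R_2$ whose initial line is the final line of $\omega'$. The measure (\ref{measure}) factorizes accordingly.

The paths $\omega$ and $\omega'$ differ only in the future of a turning point in $R_2$, so they agree inside $R_1$. Similarly $\omega$ and $\omega''$ agree inside $R_2$. Thus the vertices of a history are those of its two parts. Listing the vertices in $R_1$ first is compatible with $\le$, so the amplitude factorizes.

(iii) Cut each history at the last turning time $s$ of particle $i$. This gives
\[
U_B(R_t)=U^\circ_B(R_t)-i\int_{s<t} U_B^\circ(R_t\setminus R_s)\,M_R(s)_i\,U_B(R_s)\,ds .
\]
Now use (ii).

(iv) Almost surely the other particles have no turning points or mutual crossings on $\ell$. Split their paths as in (ii), with $R_1=R^-$ and $R_2=R^+$. A path crosses $\ell$ inside $R$ exactly when the line shared by its two parts belongs to $I$. Now list the vertices in $R^-$ first, then those on $\ell$, then those in $R^+$. This proves the first formula. Without particle $i$ it gives the second.

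(v) The amplitude depends only on the causal order. A boost multiplies the labels in $\Lambda_\pm$ by $e^{\mp s}$, and $\psi_\pm$ by $e^{\pm s/2}$. By (\ref{measure}), $\psi(\omega^-)\,d\omega$ then transforms like a spinor component on the final line.
\end{proof}

The state on a Cauchy surface is
\[
\Psi_\Sigma=U_{[N]}(P_\Sigma)\Psi_0 .
\]

\begin{rem}
The value of $\Psi_\Sigma$ at $(\la_1,\dots,\la_N)$ depends on $\Sigma$ only through the events $z_j$ at which the lines leave $P_\Sigma$. So it defines a multi-time wave function. Moving $z_j$ forward along its line, within the spacelike configurations, adds possible turning points but no crossings. This is (a) in integrated form. Passing through a coincidence adds one crossing, which is (c). For flat $\Sigma$, the Dyson series above is the usual evolution: the massless Hamiltonian with the boundary condition (\ref{bc}), perturbed by the bounded operator $\sum_jM_j$.
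\end{rem}

\section{The initial-value problem for the cubic Dirac equation}

Let $\phi=(\phi_a)_a$ be a finite family of spinor fields, normalized by $\sum_a\|\phi_{a,0}\|^2=1$ at $t=0$. We write $|\phi|^2=\sum_a|\phi_a|^2$. Its currents and potentials are the matrices
\[
J_\pm=\sum_a|\phi_{a,\pm}\rangle\langle\phi_{a,\pm}|,\qquad
V_+=\tr_{E_-}\big[G(1\otimes J_-)\big],\qquad
V_-=\tr_{E_+}\big[G(J_+\otimes1)\big].
\]
The $V_\pm$ are Hermitian, and $\|V_\pm\|\le g|\phi_\mp|^2$. The mean-field equation is
\begin{equation}\label{nld}
i(\p_t\pm\p_x)\phi_{a,\pm}=M\phi_{a,\mp}+V_\pm\phi_{a,\pm}.
\end{equation}
For one field and $E_\pm=\mathbb C$ it is (\ref{thirring}).

A \emph{solution} is a family such that, for almost every $\la$, the function $t\mapsto\phi_t(\la)$ is absolutely continuous and satisfies (\ref{nld}). We also require $\sup_{0\le t\le T}|\phi_t|\in L^2(\Lambda)$ for every $T$. Then $V_\pm$ is integrable over bounded time intervals along every line in $\Lambda_\pm$.

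\begin{prop}\label{wp}
For all initial data in $\fh$, equation {\rm(\ref{nld})} has a unique solution for $t\ge0$.
\end{prop}

For the Thirring equation, global well-posedness in $L^2$ is due to Candy \cite{Can}; see also \cite{Sel}. Appendix A contains a short proof for general $G$.

The solution defines a linear one-body evolution $u(R)$ for regions in $t\ge0$. It is given by (\ref{sum}) for a single particle, except that between turning points we insert the time-ordered exponential of $-i\int 1_RV_\pm\,dt$ along the path. Its part $u^\circ(R)$ without turning points is multiplication by a unitary matrix $w_\ell$ on each line $\ell$. Parts (i)--(iii) of Proposition \ref{dyn} hold for $u$ and $u^\circ$, with the same proofs.

For every past set $Q$ we have
\begin{equation}\label{exit}
(u(Q)\phi_{a,0})(\la)=\phi_{a,\,t_Q(\la)}(\la)\qquad\text{for almost every }\la .
\end{equation}
Indeed, up to a null set, a path with final line $\la$ is a path in $Q$ exactly when its turning times lie in $[0,t_Q(\la))$. In that case it is inside $Q$ during exactly this time interval. So both sides of (\ref{exit}) are the same sum over paths.

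In particular $\|\phi_t\|=1$ for all $t$. The density matrix of the solution on $\Sigma$ is
\[
\gamma_\Sigma=u(P_\Sigma)\,\gamma\,u(P_\Sigma)^*,\qquad \gamma=\sum_a|\phi_{a,0}\rangle\langle\phi_{a,0}| .
\]

\section{Initial states and preparatory estimates}

From now on $C,C_1,C_2,\dots$ denote constants that depend only on $g$ and $\dim E$.

\subsection{Condensates and Slater determinants}

We consider two kinds of normalized initial states.
\begin{enumerate}
\item[(B)] $\Psi_0=\psi^{\otimes N}$, for a unit vector $\psi\in\fh$. We solve (\ref{nld}) with the single datum $\psi$, and put $\cK_n=\mathbb C\,\psi^{\otimes n}$.
\item[(F)] $\Psi_0=\psi_1\wedge\dots\wedge\psi_N$, for orthonormal $\psi_a\in\fh$. We solve (\ref{nld}) with the data $N^{-1/2}\psi_a$, and let $\cK_n$ be the $n$-th exterior power of the span of the $\psi_a$.
\end{enumerate}
In both cases $\Gamma^{(1)}[\Psi_0]=\gamma$, where $\Gamma^{(k)}$ denotes the $k$-particle reduced density matrix, normalized to trace one.

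For $F\subset[N]$, let $\Pi_F$ be the identity on the particles in $F$, tensored with the projection onto $\cK_{N-|F|}$ on the others. Thus the particles in $F$ are unconstrained, and $\Pi_F$ commutes with all operators that act only on them. Since $\cK_n\subset\fh\otimes\cK_{n-1}$, we have
\[
\Pi_F\le\Pi_{F'}\quad\text{for }F\subset F',\qquad \Pi_F\Psi_0=\Psi_0 .
\]
Write $(n)_k=n(n-1)\cdots(n-k+1)$. For fermions, the next statement is a form of Hadamard's inequality.

\begin{prop}\label{had}
Let $n=N-|F|$, let $j_1,\dots,j_k\notin F$ be distinct, and let $O_1,\dots,O_k\ge0$ be bounded operators on $\fh$. Then
\[
(n)_k\;\Pi_F\,(O_1)_{j_1}\cdots(O_k)_{j_k}\,\Pi_F\le N^k\prod_{r=1}^k\tr(\gamma O_r)\;\Pi_F .
\]
\end{prop}

\begin{proof}
Let $k=1$. Case (B) is immediate. In case (F), $p=N\gamma$ is a projection, and the left side is the second quantization of $pO_1p$, restricted to $\cK_n$. Its eigenvalues are sums of $n$ eigenvalues of $pO_1p$, so they are at most $\tr(pO_1)$.

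For $k>1$, the range of $(O_1)_{j_1}^{1/2}\Pi_F$ lies in that of $\Pi_{F\cup j_1}$. Apply the statement for $k-1$ and $F\cup j_1$, and then the statement for $k=1$.
\end{proof}

\subsection{A length function for unitary operators}

For an orthogonal projection $\Pi$ and a unitary $Y$, define
\[
|Y|_\Pi=\|\Pi(Y-1)\Pi\|^{1/2}.
\]
This length is at most $\sqrt2$. It increases with $\Pi$, and it is unchanged when $Y$ is conjugated by a unitary that commutes with $\Pi$. We abbreviate $|Y|_{\Pi_F}$ to $|Y|_F$.

\begin{prop}\label{length}
\begin{enumerate}
\item[\rm(i)] $\|(Y-1)\Pi\|=\|(Y^*-1)\Pi\|\le\sqrt2\,|Y|_\Pi$.
\item[\rm(ii)] $|Y_1Y_2|_\Pi\le|Y_1|_\Pi+|Y_2|_\Pi$.
\item[\rm(iii)] If $K$ commutes with $\Pi$, then
\[
\|(Y^*KY-K)\Pi\|\le2\sqrt2\,\|K\|\,|Y|_\Pi,\qquad \|\Pi(Y^*KY-K)\Pi\|\le4\|K\|\,|Y|_\Pi^2 .
\]
\item[\rm(iv)] Let $K(t)$ be self-adjoint and commute with $\Pi$, with $\int\|K\|\,dt\le\mu\le1$. Let $Z(t)$ be unitary, with $|Z(t)|_\Pi\le\zeta$. If $i\dot y=Ky$ and $i\dot Y=Z^*KZ\,Y$, then $|y^*Y|_\Pi\le4\sqrt\mu\,\zeta$.
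\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from $(Y-1)^*(Y-1)=-(Y-1)-(Y-1)^*$. For (ii), use (i) and
\[
Y_1Y_2-1=(Y_1-1)+(Y_2-1)+(Y_1-1)(Y_2-1).
\]
For (iii), use (i) and
\begin{equation}\label{expand}
\begin{split}
Y^*KY-K&=Y^*K(Y-1)+(Y^*-1)K\\
&=(Y^*-1)K(Y-1)+K(Y-1)+(Y^*-1)K .
\end{split}
\end{equation}
In (iv), $y$ commutes with $\Pi$, and $X=y^*Y$ solves $i\dot X=\Delta X$ with $\Delta=y^*(Z^*KZ-K)y$. By (iii),
\[
\|(X-1)\Pi\|=\|(X^*-1)\Pi\|\le\int\|\Delta\Pi\|\,dt\le2\sqrt2\,\mu\zeta .
\]
Hence
\[
\|\Pi(X-1)\Pi\|\le\int\big(\|\Pi\Delta\Pi\|+\|\Pi\Delta\|\,\|(X-1)\Pi\|\big)dt\le(4\mu+8\mu^2)\zeta^2\le16\mu\zeta^2 .\qedhere
\]
\end{proof}

\subsection{Crossing a null line without correlations}

Fix a region $R\subset\{t\ge0\}$ and a null line $\ell$. Let $I$, $W_\ell$ and $w_\ell$ be as above, and let $\chi$ be multiplication by $1_I$ on $\fh$. We regard $E_\ell$ as an additional tensor factor, on which $\Pi_F$ acts trivially.

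In $W_\ell$, write each crossing matrix as $1+(S-1)$ and multiply out. This gives
\begin{equation}\label{WA}
W_\ell=\sum_AW_A,\qquad W_\emptyset=1,\qquad\|W_A\|\le(g/N)^{|A|}.
\end{equation}
Here $A$ runs over the subsets of the other particles present, and $W_A$ is the ordered product of the factors $\chi_j(S-1)$ with $j\in A$. It acts only on $E_\ell$ and the particles in $A$, and $W_A=\chi_jW_A\chi_j$ for $j\in A$.

The next proposition compares $W_\ell$ with $w_\ell$ when the particles arrive at $\ell$ under the one-body evolution.

\begin{prop}\label{source}
Let $Q$ be a past set such that each $\la\in I$ exits $Q$ at the event $\la\cap\ell$. Put $\widetilde W_A=(u(Q)^{\otimes A})^*\,W_A\,u(Q)^{\otimes A}$. Then for $f=|F|\ge1$,
\[
\Big\|\Pi_F\Big(\sum_{A\cap F=\emptyset}\widetilde W_A-w_\ell\Big)\Pi_F\Big\|\le\frac{Cf}N .
\]
\end{prop}

\begin{proof}
We take $\ell\in\Lambda_+$; the other case is symmetric. Choose a basis $(\mathsf b_\alpha)$ of the matrices on $E_-$ which consists of positive semidefinite matrices with sum $1$. Such informationally complete measurements are a standard tool \cite{CFS}. Then
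\[
N(S-1)=\sum_\alpha\mathsf a_\alpha\otimes\mathsf b_\alpha,\qquad\sum_\alpha\|\mathsf a_\alpha\|\le C .
\]
Define a normalized positive-operator-valued measure $\mathsf E$ on $\fh$. Its outcomes are the pairs $(\la,\alpha)$ with $\la\in I$, and one extra point. We put
\[
\mathsf E(I'\times\{\alpha\})=u(Q)^*\,(1_{I'}\mathsf b_\alpha)\,u(Q)\qquad(I'\subset I),
\]
and give the extra point the operator $1-u(Q)^*\chi u(Q)$. Then $\nu=\tr(\gamma\mathsf E)$ is a probability measure. By (\ref{exit}) its density at $(\la,\alpha)$ is $\tr[J_-(\la\cap\ell)\mathsf b_\alpha]$.

For $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_k)$, let $\Delta_{\boldsymbol\alpha}$ be the set of outcome sequences $((\la_r,\alpha_r))_{r\le k}$ with $\la_1<\dots<\la_k$. Then
\[
\sum_{|A|=k,\ A\cap F=\emptyset}\widetilde W_A=\sum_{\boldsymbol\alpha}\mathsf a_{\alpha_k}\cdots\mathsf a_{\alpha_1}\otimes\Xi(\Delta_{\boldsymbol\alpha}),\qquad
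\Xi=N^{-k}\sum\mathsf E_{j_1}\otimes\dots\otimes\mathsf E_{j_k},
\]
where the last sum runs over all $k$-tuples of distinct particles outside $F$.

Let $n=N-f$, and let $\Phi\in\cK_n$ be a unit vector. The measure $\langle\Phi,\Xi\Phi\rangle$ is symmetric and has mass $(n)_k/N^k$. By Proposition \ref{had} it is at most $\nu^{\otimes k}$ on product sets, hence on all Borel sets. So $\nu^{\otimes k}-\langle\Phi,\Xi\Phi\rangle$ is a positive symmetric measure, of mass
\[
1-(n)_k/N^k\le k(f+k)/N .
\]
This also holds for $k>n$, when $\Xi=0$. The $k!$ permuted copies of $\Delta_{\boldsymbol\alpha}$ are disjoint, and $\Xi(\Delta_{\boldsymbol\alpha})$ is self-adjoint. Therefore
\[
\big\|\Pi_F\big(\Xi(\Delta_{\boldsymbol\alpha})-\nu^{\otimes k}(\Delta_{\boldsymbol\alpha})\big)\Pi_F\big\|\le\frac{k(f+k)}{N\,k!}.
\]
Summing over $\boldsymbol\alpha$ and $k$, we may replace $\Xi$ by $\nu^{\otimes k}$ at a total cost $Cf/N$.

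The resulting series is the ordered exponential of $\int_I\tr_{E_-}[N(S-1)(1\otimes J_-)]\,d\la$. Since $d\la=2\,dt$, the matrix $w_\ell$ is the same ordered exponential with $-iG/2$ in place of $N(S-1)$. These two matrices differ by at most $g^2/(8N)$, and $\int_I\tr J_-\,d\la\le1$. So the exponentials differ by at most $C/N$.
\end{proof}

\section{The mean-field limit}

\begin{thm}\label{main}
There is a constant $C_*$, depending only on $g$ and $\dim E$, with the following property. Let $\Psi_0$ be an $N$-body state of type {\rm(B)} or {\rm(F)}. Let $\Sigma$ be a Cauchy surface contained in $\{0\le t\le T\}$, and put $u=u(P_\Sigma)$. Then for $1\le k\le N$,
\begin{align}
\big\|\Gamma^{(k)}[\Psi_\Sigma]-\Gamma^{(k)}[u^{\otimes N}\Psi_0]\big\|_1&\le \frac{C_*k^3e^{C_*mT}}N,\label{trace}\\
\big\|\Psi_\Sigma-\big(u^{\otimes k}\otimes U_{[N]\setminus[k]}(P_\Sigma)\big)\Psi_0\big\|^2&\le \frac{C_*k^3e^{C_*mT}}N.\label{norm}
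\end{align}
\end{thm}

By (\ref{exit}), $u^{\otimes N}\Psi_0$ is the product state or Slater determinant formed from the solution of (\ref{nld}) on $\Sigma$. Its one-particle density matrix is $\gamma_\Sigma$.

\begin{proof}
For $D\subset[N]$ let
\[
U^D(R)=u(R)^{\otimes D}\otimes U_{[N]\setminus D}(R)
\]
be the evolution in which the particles in $D$ have been removed and move in the mean field. The effect of removing one more particle $i$ is
\[
\Om_{D,i}(Q)=U^{D\cup i}(Q)^*\,U^D(Q).
\]
Call $(D,i,F)$ \emph{admissible} if $i\notin D$ and $D\cup i\subset F$. For a past set $Q$ define
\[
\eps(Q)=\max_{(D,i,F)\ \mathrm{admissible}}|F|^{-1/2}\,|\Om_{D,i}(Q)|_F .
\]
Clearly $\eps(\emptyset)=0$. We shall prove that
\begin{equation}\label{goal}
\eps(P_\Sigma)^2\le Ce^{CmT}/N .
\end{equation}
Two small numbers $\mu,\kappa\in(0,\frac12]$, depending only on $g$, will be chosen in Step 5.

\medskip
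{\bf Step 1.} We cut $P_\Sigma$ into slabs. First divide $\{0\le t<T\}$ into at most $1+mT/\mu$ horizontal strips, each of duration at most $\mu/m$. If $m=0$, one strip suffices.

In a strip starting at time $t_0$, let $b(\la)$ be the supremum of $|\phi_t(\la)|$ over the times of the strip. The potentials are Hermitian, so
\[
b(\la)\le|\phi_{t_0}(\la)|+m\int|\phi_s(\la^s)|\,ds,\qquad \|b\|\le1+\mu\le2 .
\]
The continuous function
\[
\theta(\xi,\eta)=\int_{\la\in\Lambda_+,\ \la>\xi}b^2\,d\la+\int_{\la\in\Lambda_-,\ \la<\eta}b^2\,d\la
\]
takes values in $[0,4]$ and is nondecreasing with respect to $\le$. Divide the strip into the sets $\{(r-1)\kappa\le\theta<r\kappa\}$, and intersect these with $P_\Sigma$. We call the resulting regions \emph{slabs}, and order them by strip and then by $r$.

There are at most $(1+mT/\mu)(1+4/\kappa)$ slabs, and the union of any initial segment of them is a past set. For every slab $R$ and every null line $\ell$, the definition of $\theta$ gives
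\begin{equation}\label{charge}
\int_{\{\la:\ \la\cap\ell\in R\}}\big|\phi(\la\cap\ell)\big|^2\,d\la\le\kappa .
\end{equation}
Here $\la$ has the type opposite to $\ell$, and $\phi$ stands for the component carried by $\la$.

Fix a slab $R$, and let $P$ be the union of the earlier slabs. Steps 2--5 prove that
\begin{equation}\label{step}
\eps(P\cup R)\le C\big(\eps(P)+N^{-1/2}\big).
\end{equation}
Iterating (\ref{step}) over the slabs gives (\ref{goal}).

\medskip
{\bf Step 2.} We separate the turning of the removed particle from its crossings. A \emph{subslab} is the intersection $R'$ of $R$ with a past set. Then $P\cup R'$ is a past set, and each $R'_t$ is again a subslab.

Given $D$ and $i$, abbreviate $U=U^D$ and $\widetilde U=U^{D\cup i}$. Let $U^\circ$ and $\widetilde U^\circ$ be their parts in which particle $i$ does not turn. Put
\[
Z_{D,i}(R')=\widetilde U(P)^*\,\widetilde U^\circ(R')^*\,U^\circ(R')\,\widetilde U(P),
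\]
and define
\[
\zeta=\sup|F|^{-1/2}\,|Z_{D,i}(R')|_F,\qquad h=\eps(P)+4\sqrt\mu\,\zeta .
\]
The supremum is over all subslabs and all admissible triples. Note that $\zeta\le\sqrt2$.

Fix $R'$ and an admissible triple. Put $Z(t)=Z_{D,i}(R'_t)$, and let
\[
K(t)=u(P)^*u^\circ(R'_t)^*\,M_{R'}(t)\,u^\circ(R'_t)u(P)
\]
act on particle $i$. This operator commutes with $\Pi_F$, and $\int\|K\|\,dt\le\mu$. By Proposition \ref{dyn}(iii) and its analogue for $u$,
\[
U(R')\widetilde U(P)=U^\circ(R')\widetilde U(P)\,Y,\qquad
\widetilde U(R')\widetilde U(P)=\widetilde U^\circ(R')\widetilde U(P)\,y,
\]
where $Y$ and $y$ are the final values of the solutions of $i\dot Y=Z^*KZ\,Y$ and $i\dot y=Ky$. With Proposition \ref{dyn}(ii) this yields
\begin{equation}\label{split}
\Om_{D,i}(P\cup R')=\widehat Z\,\widehat Y,\qquad
\widehat Z=y^*Z_{D,i}(R')\,y,\qquad \widehat Y=y^*Y\,\Om_{D,i}(P).
\end{equation}
By Proposition \ref{length}(ii) and (iv),
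\begin{equation}\label{splitbound}
|\widehat Z|_F\le\zeta\sqrt{|F|},\qquad|\widehat Y|_F\le h\sqrt{|F|}.
\end{equation}
In particular $\eps(P\cup R)\le\zeta+h$.

We need one more property of $\widehat Z$. Let $\chi$ be the indicator of a set of lines. Then
\begin{equation}\label{commute}
\widehat Z\ \text{ commutes with }\ \big(u(P\cup R')^*\,\chi\,u(P\cup R')\big)_i .
\end{equation}
Indeed, $u(P\cup R')=u^\circ(R')u(P)y$, and $u^\circ(R')$ commutes with $\chi$. So the operator in (\ref{commute}) equals $y^*\widetilde U(P)^*\chi_i\widetilde U(P)y$. Moreover $\chi_i$ commutes with $\widetilde U^\circ(R')^*U^\circ(R')$, which does not change the line of particle $i$.

\medskip
{\bf Step 3.} We reduce the estimate of $\zeta$ to a single null line. Fix $R'$ and an admissible $(D,i,F)$, and put $f=|F|$. If $f>N/2$, then $|Z_{D,i}(R')|_F^2\le2\le4f/N$. So assume $f\le N/2$.

Put $D_0=D\cup i$ and $B=[N]\setminus D_0$. For a line $\ell$, let $I,\chi,W_\ell,w_\ell$ refer to the region $R'$. Let $R^-$ be the part of $R'$ strictly on the past side of $\ell$. It is a subslab, so
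\[
Q=P\cup R^-
\]
is a past set. By Proposition \ref{dyn}(iv), the fiber of $\widetilde U^\circ(R')^*U^\circ(R')$ over $\ell$ is $w_\ell^*\,U_B(R^-)^*W_\ell U_B(R^-)$. The factors $u(P)_i$ and $w_\ell$ commute with $\Pi_F$. Hence
\begin{equation}\label{fiber}
|Z_{D,i}(R')|_F^2=\operatorname*{ess\,sup}_\ell\big\|\Pi_F\big(U_B(Q)^*W_\ell\,U_B(Q)-w_\ell\big)\Pi_F\big\| .
\end{equation}

Fix $\ell$. Every $\la\in I$ exits $Q$ at $\la\cap\ell$. To see this, note that its earlier points with $t\ge0$ lie in the past set $P\cup R'$ and on the past side of $\ell$, hence in $Q$. Its remaining points with $t\ge0$ lie neither in $R^-$ nor in $P$.

So Proposition \ref{source} applies. Also, $\widetilde\chi=u(Q)^*\chi u(Q)$ satisfies $\tr(\gamma\widetilde\chi)\le\kappa$, by (\ref{exit}) and (\ref{charge}). Proposition \ref{had} with $k=1$ then gives
\begin{equation}\label{small}
\|\widetilde\chi_j\Pi_F\|\le\beta:=\sqrt{2\kappa}\le1\qquad(j\notin F).
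\end{equation}

Insert (\ref{WA}) into (\ref{fiber}). The sets $A$ that meet $F$ contribute at most $fge^g/N$. By Proposition \ref{source}, the norm in (\ref{fiber}) is therefore at most
\begin{equation}\label{rest}
\frac{Cf}N+\sum_{A\ne\emptyset,\ A\cap F=\emptyset}\big\|\Pi_F\big(U_B(Q)^*W_AU_B(Q)-\widetilde W_A\big)\Pi_F\big\| .
\end{equation}

\medskip
{\bf Step 4.} We estimate one term of (\ref{rest}) by removing the particles of $A=\{j_1,\dots,j_k\}$ one at a time. Put
\[
D_r=D_0\cup\{j_1,\dots,j_r\},\qquad L_r=U^{D_r}(Q)^*\,W_A\,U^{D_r}(Q),\qquad\Om_r=\Om_{D_{r-1},j_r}(Q).
\]
Then $L_0=U_B(Q)^*W_AU_B(Q)$, $L_k=\widetilde W_A$, and $L_{r-1}=\Om_r^*L_r\Om_r$. Abbreviate
\[
\Pi=\Pi_F,\qquad\Pi'=\Pi_{F\cup A},\qquad f'=f+k,\qquad q=(\zeta+h)(h+\beta\zeta).
\]
The triples $(D_{r-1},j_r,F\cup A)$ are admissible. So Step 2, applied to the subslab $R^-$, gives $|\Om_r|_{\Pi'}\le(\zeta+h)\sqrt{f'}$.

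The operator $L_k$ commutes with $\Pi'$, and $L_r$ is its conjugate by $\Om_k\cdots\Om_{r+1}$. Proposition \ref{length}(ii) and (iii), applied to $L_k^*$, give
\begin{equation}\label{leak}
\|\Pi'L_r(1-\Pi')\|\le\|\Pi'(L_r-L_k)\|\le2\sqrt2\,k\,\|W_A\|\,(\zeta+h)\sqrt{f'} .
\end{equation}
The same bound holds for $L_r^*$.

Now fix $r\ge1$, and write $\widetilde\chi$ for $\widetilde\chi_{j_r}$. This projection commutes with $\Pi'$. Since $j_r\in D_r$, we have $L_r=\widetilde\chi L_r\widetilde\chi$. Decompose $\Om_r=\widehat Z\widehat Y$ as in (\ref{split}). By (\ref{commute}),
\[
\widetilde\chi(\Om_r-1)\Pi=\widetilde\chi(\widehat Y-1)\Pi+\widetilde\chi(\widehat Z-1)(\widehat Y-1)\Pi+(\widehat Z-1)\Pi'\,\widetilde\chi\Pi .
\]
The first two terms add up to $\widetilde\chi\widehat Z(\widehat Y-1)\Pi$. From (\ref{splitbound}), (\ref{small}) and Proposition \ref{length}(i) we obtain
\begin{align}
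\|\widetilde\chi(\Om_r-1)\Pi\|&\le\sqrt{2f'}\,(h+\beta\zeta),\label{loc1}\\
\|\Pi'\widetilde\chi(\Om_r-1)\Pi\|&\le f'\,(h^2+2h\zeta+\beta\zeta^2)\le2f'q.\label{loc2}
\end{align}

Expand $L_{r-1}-L_r$ by the second line of (\ref{expand}). By (\ref{loc1}), the quadratic term satisfies
\[
\|\Pi(\Om_r^*-1)L_r(\Om_r-1)\Pi\|\le2\|W_A\|f'q .
\]
In the first linear term, insert $1=\Pi'+(1-\Pi')$ to the right of $L_r$. Then (\ref{leak})--(\ref{loc2}) give
\[
\|\Pi L_r\widetilde\chi(\Om_r-1)\Pi\|\le(2+4k)\|W_A\|f'q .
\]
The second linear term is the adjoint of such a term, with $L_r^*$ in place of $L_r$. Altogether,
\[
\|\Pi(L_{r-1}-L_r)\Pi\|\le14k\,\|W_A\|f'q .
\]
Summing over $r$ and using $f'\le2fk$, we find
\[
\|\Pi(L_0-L_k)\Pi\|\le28k^3(g/N)^k\,fq .
\]

\medskip
{\bf Step 5.} We close the estimate. There are at most $N^k/k!$ sets $A$ of size $k$. Hence the sum in (\ref{rest}) is at most $C_1fq$, where $C_1=28\sum_kk^3g^k/k!$.

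Divide (\ref{fiber}) by $f$, and take the supremum over subslabs and admissible triples. With $\eps=\eps(P)$ and $\delta=4\sqrt\mu+\sqrt{2\kappa}$, this gives
\[
\zeta^2\le C_1(\eps+5\zeta)(\eps+\delta\zeta)+\frac{C_2}N .
\]
Choose $\mu$ and $\kappa$ so small that $\delta\le1$ and $5C_1\delta\le\frac14$. Since $6C_1\eps\zeta\le\frac14\zeta^2+36C_1^2\eps^2$, we get
\[
\zeta^2\le\tfrac12\zeta^2+(C_1+36C_1^2)\eps^2+\frac{C_2}N .
\]
As $\zeta$ is finite, $\zeta\le C(\eps+N^{-1/2})$. Together with $\eps(P\cup R)\le\eps+5\zeta$ this proves (\ref{step}), and hence (\ref{goal}).

\medskip
{\bf Step 6.} We deduce the theorem. Put
\[
\Om=U^{[k]}(P_\Sigma)^*U^{\emptyset}(P_\Sigma)=\Om_{[k-1],k}(P_\Sigma)\cdots\Om_{\emptyset,1}(P_\Sigma).
\]
By Proposition \ref{length}(ii), $|\Om|_{[k]}\le k^{3/2}\eps(P_\Sigma)$. Since $\Pi_{[k]}\Psi_0=\Psi_0$, Proposition \ref{length}(i) and (\ref{goal}) give (\ref{norm}).

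Finally, let $O$ be a bounded operator on the first $k$ particles, and put $K=(u^{\otimes k})^*O\,u^{\otimes k}$. This commutes with $\Pi_{[k]}$. By Proposition \ref{length}(iii),
\[
\big|\langle\Psi_\Sigma,O\Psi_\Sigma\rangle-\langle\Psi_0,K\Psi_0\rangle\big|
=\big|\langle\Psi_0,(\Om^*K\Om-K)\Psi_0\rangle\big|\le4k^3\eps(P_\Sigma)^2\|O\| .
\]
Taking the supremum over $\|O\|\le1$ gives (\ref{trace}).
\end{proof}

\begin{cor}
For bosons and for fermions, the expected number of particles on $\Sigma$ outside the span of the mean-field orbitals is at most $C_*e^{C_*mT}$, for every $N$. If $m=0$, this bound and those of Theorem \ref{main} are uniform in $\Sigma$.
\end{cor}

\begin{proof}
If $p$ projects onto the range of $\gamma_\Sigma$, this number is $N\tr[(1-p)(\Gamma^{(1)}[\Psi_\Sigma]-\gamma_\Sigma)]$. Apply (\ref{trace}) with $k=1$.
\end{proof}

\begin{rem}
The theorem also holds for mixed product states $\gamma^{\otimes N}$. Purify $\gamma$ in $\fh\otimes\ell^2$, and let $M$ and $G$ act trivially on $\ell^2$. None of the estimates is affected by this factor.
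\end{rem}

\section{Examples and optimality}

\subsection{The equations obtained}

Consider a real quartic form in $\phi$ that is invariant under boosts and under separate phase rotations of $\phi_+$ and $\phi_-$. It must have degree one in each of $\phi_+,\bar\phi_+,\phi_-,\bar\phi_-$. So it equals $\langle\phi_+\otimes\phi_-,G\,\phi_+\otimes\phi_-\rangle$ for a Hermitian $G$, and Theorem \ref{main} applies to the Dirac equation with this interaction energy. Three standard cases are:
\begin{enumerate}
\item $E_\pm=\mathbb C$. This is the massive Thirring equation (\ref{thirring}).
\item $E_\pm=\mathbb C^2$ and $G=c(p_1\otimes p_2-p_2\otimes p_1)$, where $p_1,p_2$ are the coordinate projections. This is the Federbush equation.
\item $E_\pm=\mathbb C^d$, with $G$ equal to $c$ times the exchange of the two factors. This is the chiral Gross--Neveu, or Nambu--Jona-Lasinio, equation with $d$ flavors.
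\end{enumerate}

In the third case, with $m=0$, the currents obey the closed system
\begin{equation}\label{pcm}
(\p_t\pm\p_x)J_\pm=-ic\,[J_\mp,J_\pm].
\end{equation}
It says that the one-form with components $2icJ_\mp$ along $\p_t\pm\p_x$ is flat and divergence free. This is the equation of wave maps into $U(d)$, also called the principal chiral model. Its relation to chiral fermions was proposed in \cite{PW,FR}. By (\ref{trace}), the expected currents per particle of the $N$-body system approximate this solution in $L^1$ with error $O(1/N)$, uniformly in time.

Equation (\ref{pcm}) is also the two-beam model of collective neutrino oscillations, for which the validity of the mean-field approximation has been debated \cite{ST,KJD}. For two beams with the contact interaction (\ref{bc}), and initial states (B) or (F), Theorem \ref{main} shows that it is valid.

\begin{rem}\label{soler}
The scalar Gross--Neveu, or Soler, nonlinearity contains a term that turns two right-movers into two left-movers. No contact interaction produces such a process. Indeed, consider the massless two-body Dirac operator on test functions supported away from $x_1=x_2$. On the components with $\sigma_1=\sigma_2$, its flow is a translation that preserves these test functions, so it is essentially self-adjoint there. Every self-adjoint extension therefore acts freely on these components. The mass terms are bounded and do not change the possible domains.
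\end{rem}

\subsection{The rate of convergence}

\begin{prop}
Let $m=0$, $E_\pm=\mathbb C$, $G=g>0$ and $\Sigma=\{t=1\}$. For each $N$ there are states of both types {\rm(B)} and {\rm(F)} for which
\[
\|\Gamma^{(1)}[\Psi_\Sigma]-\gamma_\Sigma\|_1=1-\cos^{N-1}\Big(\frac g{2N}\Big)=\frac{g^2}{8N}+O(N^{-2}).
\]
\end{prop}

\begin{proof}
Take orthonormal right-moving $r_a$ supported in $[-1,0]$, and orthonormal left-moving $l_a$ supported in $[0,1]$. Put $\psi_a=(r_a+l_a)/\sqrt2$; in case (B) use only one of them.

Every right-mover crosses every left-mover before time $1$. So the $N$-body evolution is $\exp(-ig\,n_+n_-/2N)$, where $n_\pm$ count the two kinds. The mean-field evolution multiplies both $r_a$ and $l_a$ by $e^{-ig/4}$, so $\gamma_\Sigma=\gamma$.

In $\Gamma^{(1)}$ only the entries between $r_a$ and $l_a$ change. They are multiplied by the mean of $\exp(\pm ig(n_+-n_-)/2N)$ over the other $N-1$ particles. These are independently right- or left-moving with probability $\frac12$, so the mean is $\cos^{N-1}(g/2N)$. The formula follows.
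\end{proof}

\section{Summary and Outlook}

We have derived the chirally invariant cubic Dirac interactions in $1+1$ dimensions from a Lorentz-covariant many-body quantum mechanics. The result holds for both statistics, at critical regularity and with the optimal rate. Positivity of the energy is not used. Its place is taken by causality and by the fact that a particle crosses a given null line at most once.

Several questions remain. Our model has a fixed number of particles and no Dirac sea, so the large-$N$ limit of the renormalized field theories is not covered. The scalar Gross--Neveu equation calls for a different microscopic interaction, by Remark \ref{soler}. We have also not treated general initial states that factorize only asymptotically, nor the fluctuations around the mean field.

\appendix
\section{Proof of Proposition \ref{wp}}

Fix $T$, and put
\[
b(\la)=\int m^k\,|\phi_0(\omega^-)|\,d\omega ,
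\]
where $\omega$ runs over the paths in $\{0\le t<T\}$ with final line $\la$, and $k$ is the number of turning points. Then $\|b\|\le e^{mT}$.

Let $V$ be any Hermitian potential that is integrable along null lines. The linear equation (\ref{nld}) with this $V$ is solved by the sum over paths, and this solution satisfies $|\phi_t(\la)|\le b(\la)$ for $0\le t\le T$. It is the only solution, because a difference $\delta$ of two solutions satisfies $|\delta_t(\la)|\le m\int_0^t|\delta_s(\la^s)|\,ds$. In particular, every solution of the nonlinear equation is bounded by $b$.

Let $\mathcal X$ be the set of measurable families that are continuous in $t$ and bounded by $b$. It is complete for the norm $\|\sup_t|\phi_t|\,\|_{L^2(\Lambda)}$. Let $\mathcal F$ send $\phi\in\mathcal X$ to the solution of the linear equation with the potential formed from $\phi$. Then $\mathcal F$ maps $\mathcal X$ into itself, and its fixed points are the solutions of (\ref{nld}).

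Suppose the solution is known up to time $t_0$. Let $\phi,\phi'\in\mathcal X$ both extend it to $[0,t_0+\tau]$. Let $d(\la)$ and $d'(\la)$ be the suprema over this interval of $|\phi-\phi'|$ and $|\mathcal F\phi-\mathcal F\phi'|$. At $\la(s)$ the two potentials differ by at most $2g\,b(\la^s)d(\la^s)$. Hence
\[
d'(\la)\le m\int_{t_0}^{t_0+\tau}d'(\la^s)\,ds+g\,b(\la)\int_{I_\la}b\,d\;d\la',
\]
where $I_\la=\{\la^s:t_0\le s\le t_0+\tau\}$ is an interval of length $2\tau$.

Let $\varpi$ be the supremum of $\int b^2$ over intervals of length $2\tau$. By the Cauchy--Schwarz inequality and Fubini's theorem, the last term has $L^2$ norm at most $g\varpi\|d\|$. Since $b\in L^2$, we can choose $\tau$, independently of $t_0$, such that $m\tau\le\frac12$ and $g\varpi\le\frac14$. Then $\|d'\|\le\frac12\|d\|$. The contraction principle extends the solution uniquely to $t_0+\tau$, and finitely many steps reach $T$. \qed

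\end{document}
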